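\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\Res}{Res}

\title{Convex bodies without Fourier zeros and the Pompeiu problem for translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Fourier transform of the indicator function of a convex body need not have a real zero. The positive semidefinite $3\times3$ matrices of trace one give examples in dimensions $5$ and $8$, and products of these give examples in every dimension $d\geq 28$. A function of polynomial growth is therefore determined by its integrals over the translates of one such body. We also show that there is no example in the plane, and that no example in any dimension is smooth or strictly convex.
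\end{abstract}

\section{Introduction}

We have two aims: (1) to show that a single convex body can have the Pompeiu property with respect to translations alone, and (2) to show that such a body can be neither planar, nor smooth, nor strictly convex. The problem is whether
\begin{equation}\label{pomp}
\int_{K+x} f(y)\,dy=0 \qquad \text{for all } x\in\RR^d
\end{equation}
forces a bounded, or polynomially bounded, continuous function $f$ to vanish. Here $K\subset\RR^d$ is a convex body. This is the case exactly when the Fourier transform of its indicator function has no real zero. Real zeros are known to exist for centrally symmetric bodies \cite{Sit}, and for bodies with a $C^2$ boundary of positive curvature their existence can be read off from \cite{Kob,Bia}. To our knowledge it has not been decided whether every convex body has one.

Our main result is that the answer is negative. The body
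\[
\{X\in\RR^{3\times 3} ~:~ X=X^T,\ X\geq 0,\ \tr X=1\},
\]
which has dimension five, has a nowhere vanishing Fourier transform, and so does its Hermitian analogue. The transform is a sum of three terms, one for each eigenvalue of the frequency matrix. If the sum vanished, the three terms would be the sides of a triangle. We compute Heron's expression for the squared area of this triangle in closed form, and find that it is negative outside a certain ball. Inside that ball a second moment estimate suffices.

In the other direction, we use the fact that a nowhere vanishing transform has a continuous argument, which is an odd function. In the plane this conflicts with an inequality of P\'olya \cite{Pol}, and we obtain a sharp bound on the location of a zero. In higher dimensions it forces a large family of faces of $K$ to intersect pairwise. This rules out all smooth and all strictly convex bodies, with no assumption on curvature.

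\section{Preliminaries}

A convex body is a compact convex set $K\subset\RR^d$ with nonempty interior. It is smooth if each boundary point lies in only one supporting hyperplane, and strictly convex if its boundary contains no segment. We write $|K|$ for its volume and set
\[
\hat\chi_K(\xi)=\int_K e^{ix\cdot\xi}\,dx,\qquad h(\xi)=\max_{x\in K}x\cdot\xi,\qquad w(\xi)=h(\xi)+h(-\xi).
\]
For real $\xi$ we have
\begin{equation}\label{conj}
\hat\chi_K(-\xi)=\overline{\hat\chi_K(\xi)}.
\end{equation}
The surface area measure $S_K$ is the image of the surface measure of $\partial K$ under the outer unit normal map. It satisfies $\int\theta\,dS_K(\theta)=0$, and it determines $K$ up to translation \cite{Sch}. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
The body $K$ has the translation Pompeiu property if $f=0$ is the only continuous function of polynomial growth that satisfies \eqref{pomp}.
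\end{definition}

Some restriction on growth is needed, because $\hat\chi_K$ always has complex zeros, and each of them gives an exponential solution of \eqref{pomp}. The classical Pompeiu problem has no such restriction, but it allows rotations of $K$ \cite{BST}.

If $\hat\chi_K(\xi)=0$ for a real $\xi$, then $e^{ix\cdot\xi}$ is a bounded solution of \eqref{pomp}. If there is no such $\xi$, then taking the Fourier transform of \eqref{pomp} shows that the tempered distribution $\hat f$ is zero. Our question is therefore whether a convex body can satisfy
\begin{equation}\label{zerofree}
\hat\chi_K(\xi)\neq0\qquad\text{for all }\xi\in\RR^d.
\end{equation}
By Wiener's Tauberian theorem \cite[Chapter 9]{Rud}, this is also the condition for the translates of $\chi_K$ to span a dense subspace of $L^1(\RR^d)$.

Without convexity, \eqref{zerofree} is easy to arrange. Four unit complex numbers with sum zero form two opposite pairs, and it follows that $[0,1]\cup[2,2+\sqrt2]$ and its Cartesian powers are examples. A set symmetric about the origin is never an example: its transform would be positive, hence integrable, and its indicator would agree almost everywhere with a continuous function. Sitaram \cite{Sit} proved the corresponding statement that no symmetric bounded set is a determining set for tempered measures. Benguria, Levitin and Parnovski \cite{BLP} studied the distance $\kappa(K)$ from the origin to the real zeros of $\hat\chi_K$, with $\kappa(K)=\infty$ if there are none. Their upper bounds concern symmetric planar bodies, for which $\kappa(K)\leq4\pi/\diam K$, as was first shown in \cite{Zas}. For bodies of positive curvature, Kobayashi \cite{Kob} and Bianchi \cite{Bia} showed that the large complex zeros of $z\mapsto\hat\chi_K(z\theta)$ form continuous branches over the unit sphere. By \eqref{conj} each branch meets the real axis.

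We now introduce the examples. Let $V_2$ be the space of real symmetric, and $V_3$ the space of complex Hermitian, $3\times3$ matrices, with inner product $\tr(XY)$. For $a\in\{2,3\}$ the real dimension of $V_a$ is $3a$. Set
\[
K_a=\{X\in V_a ~:~ X\geq0,\ \tr X=1\}.
\]
After translation by $-I/3$, this is a convex body in the space of traceless matrices, which we identify with $\RR^{3a-1}$. Let $\xi\in V_a$ be traceless, with eigenvalues $\lambda_1,\lambda_2,\lambda_3$.

We use the classical Wishart integral (see \cite{FK})
\[
\int_{X\geq0}e^{-\tr(XY)}\,dX=c\,(\det Y)^{-a}.
\]
For $Y>0$ it follows from the substitution $X=Y^{-1/2}X'Y^{-1/2}$, and it extends analytically to $Y=sI-i\xi$ with $s>0$. Writing $X$ as $t$ times an element of $K_a$, and finding the constant from the case $\xi=0$, we get
\begin{equation}\label{laplace}
\int_0^\infty e^{-st}\,t^{3a-1}\,\frac{\hat\chi_{K_a}(t\xi)}{|K_a|}\,dt=(3a-1)!\,\prod_{j=1}^3(s-i\lambda_j)^{-a}.
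\end{equation}
Inverting this Laplace transform by residues at $t=1$ gives the following formula.

\begin{lemma}\label{LEM formula}
If the eigenvalues of $\xi$ are distinct, then
\[
\frac{\hat\chi_{K_a}(\xi)}{|K_a|}=(3a-1)!\;i^{1-3a}\,(T_1+T_2+T_3),\qquad
T_j=\Res_{z=\lambda_j}\frac{e^{iz}}{\prod_{k=1}^3(z-\lambda_k)^a}.
\]
\end{lemma}

By Leibniz's rule,
\begin{equation}\label{Tform}
T_j=e^{i\lambda_j}\,R_j\prod_{k\neq j}(\lambda_j-\lambda_k)^{-a},
\end{equation}
where $R_j$ is a fixed polynomial of degree $a-1$ in the two quantities $(\lambda_j-\lambda_k)^{-1}$, with constant term $i^{a-1}/(a-1)!$.

\begin{remark}\label{REM cusa}\normalfont
For $a=2$ and eigenvalues $(-x,0,x)$, Lemma~\ref{LEM formula} gives
\[
\frac{\hat\chi_{K_2}(\xi)}{|K_2|}=\frac{60}{x^4}\left(2+\cos x-\frac{3\sin x}{x}\right).
\]
The positivity of this expression is the Cusa--Huygens inequality.
\end{remark}

\section{Main results}

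\begin{theorem}\label{THM main}
Let $a\in\{2,3\}$. There is $c>0$ such that
\[
|\hat\chi_{K_a}(\xi)|\geq c\,(1+|\xi|)^{-2a}\qquad\text{for all }\xi\in\RR^{3a-1}.
\]
\end{theorem}

The exponent is optimal, by \eqref{Tform}. A Cartesian product $K$ of copies of $K_2$ and $K_3$ also obeys a polynomial lower bound. All derivatives of $1/\hat\chi_K$ then have polynomial growth, so multiplication by $\hat\chi_K$ is invertible on tempered distributions. This gives

\begin{theorem}\label{THM pomp}
Let $d=5j+8k>0$ with integers $j,k\geq0$. This includes every $d\geq28$. Then there is a convex body $K\subset\RR^d$ such that convolution with $\chi_K$ is a bijection of the space of tempered distributions. In particular, $K$ has the translation Pompeiu property, the translates of $\chi_K$ span a dense subspace of $L^1(\RR^d)$, and $\kappa(K)=\infty$.
\end{theorem}

The next theorem restricts the possible examples.

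\begin{theorem}\label{THM zeros}
Let $K\subset\RR^d$ be a convex body, $d\geq2$.
\begin{enumerate}
\item[(i)] If $d=2$, then for each integer $k\geq1$ the function $\hat\chi_K$ has a real zero $\xi$ with $2\pi k\leq w(\xi)\leq2\pi(k+1)$. In particular, it has one with $w(\xi)\leq4\pi$.
\item[(ii)] If $K$ is smooth or strictly convex, then $\hat\chi_K$ has a real zero.
\end{enumerate}
\end{theorem}

The constant $4\pi$ in part $(i)$ is sharp. If $K$ is a triangle, and the functional $\xi$ takes the values $\lambda-x<\lambda<\lambda+y$ at its vertices, then
\[
\re\left[e^{-i\lambda}\hat\chi_K(\xi)\right]=\frac{2|K|}{x+y}\left(\frac{1-\cos x}{x}+\frac{1-\cos y}{y}\right),
\]
which is positive when $w(\xi)=x+y<4\pi$. If two of the values coincide, the transform is a nonzero multiple of $\int_0^1(1-s)e^{\pm iw(\xi)s}ds\neq0$.

We do not determine the smallest dimension in which \eqref{zerofree} can hold. It is $3$, $4$ or $5$. The dimensions left undecided are $3,4,6,7,9,11,12,14,17,19,22$ and $27$.

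Theorem~\ref{THM main} rests on an algebraic identity. For distinct real $\lambda_1,\lambda_2,\lambda_3$, put
\[
Q=\frac12\sum_{j<k}(\lambda_j-\lambda_k)^2,\qquad \Delta=\prod_{j<k}(\lambda_j-\lambda_k)^2,\qquad
H=\sum_j|T_j|^4-2\sum_{j<k}|T_j|^2|T_k|^2.
\]
If the $|T_j|$ are the side lengths of a triangle, then $H$ is $-16$ times its squared area.

\begin{lemma}\label{LEM heron}
We have
\begin{align*}
\Delta^3H&=16\,(Q-9) &&\text{if } a=2,\\
\Delta^5H&=\tfrac94\left(Q^3-80Q^2+1920Q-14400\right)-\tfrac3{16}\Delta &&\text{if } a=3.
\end{align*}
\end{lemma}

Part $(ii)$ of Theorem~\ref{THM zeros} rests on two lemmas that hold for any convex body satisfying \eqref{zerofree}. For such a body, write $\hat\chi_K=|\hat\chi_K|e^{i\Phi}$ with $\Phi$ continuous on $\RR^d$ and $\Phi(0)=0$. By \eqref{conj}, $\Phi$ is odd.

\begin{lemma}\label{LEM phase}
Assume \eqref{zerofree}. Along some sequence $R\to\infty$, the functions $\Phi(R\xi)/R$ converge locally uniformly to an odd function $\Psi$ satisfying
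\begin{equation}\label{lip}
\Psi(\xi)-\Psi(\eta)\leq h(\xi-\eta)\qquad\text{for all }\xi,\eta\in\RR^d.
\end{equation}
\end{lemma}

\begin{lemma}\label{LEM rays}
Assume \eqref{zerofree}, and let $\mu$ be the positive part of the signed measure $S_K-S_{-K}$. Then $\Psi=h$ on $\supp\mu$.
\end{lemma}

Together the two lemmas imply that any two faces of $K$ with outer normals in $\supp\mu$ have a common point. The bodies $K_a$ show how this can happen. Their maximal proper faces are the sets $\{X\in K_a:Xv=0\}$ with $v\neq0$, and any two of them contain the projection onto a line orthogonal to both vectors.

\section{Proofs}

\subsection{Proof of Theorem~\ref{THM main}}

Since $\xi$ is traceless, $|\xi|^2=\sum\lambda_j^2=2Q/3$, and the formula for the discriminant of a cubic gives
\begin{equation}\label{disc}
\Delta=\tfrac4{27}Q^3-27(\lambda_1\lambda_2\lambda_3)^2\leq\tfrac4{27}Q^3.
\end{equation}

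Suppose first that $Q\leq50$. Comparing the coefficients of $s^{-3a-2}$ in \eqref{laplace}, we find that the mean of $(\tr\xi X)^2$ over $K_a$ equals $|\xi|^2/(3(3a+1))$. The inequality $\cos\tau\geq1-\tau^2/2$ yields
\[
\re\frac{\hat\chi_{K_a}(\xi)}{|K_a|}\geq1-\frac{Q}{9(3a+1)}\geq\frac{13}{63}.
\]

Now let $Q>50$. By continuity we may assume that $\lambda_1<\lambda_2<\lambda_3$. Set $x=\lambda_2-\lambda_1$ and $y=\lambda_3-\lambda_2$. Replacing $\xi$ by $-\xi$ if necessary, we have $x\leq y$. Then $y^2\leq Q\leq3y^2$, and so $y>4$. For $a=3$, Lemma~\ref{LEM heron} and \eqref{disc} give
\[
\Delta^5H\geq\tfrac{20}9\,(Q-45)(Q-18)^2.
\]
Thus $\Delta^{2a-1}H\geq c\,Q^{2a-3}$ for both values of $a$. As $\Delta\leq4x^2y^4$, we obtain
\begin{equation}\label{Hlower}
H\geq c\,x^{2-4a}y^{-4a-2}.
\end{equation}

Let $t_1\geq t_2\geq t_3$ be the numbers $|T_j|$ in decreasing order, and put $\tau=t_1-t_2-t_3$. Then
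\[
H=\tau\,(\tau+2t_3)\,(t_1+t_2-t_3)\,(t_1+t_2+t_3).
\]
The last three factors are nonnegative, so $\tau>0$ and $H\leq6t_1^2\,\tau(\tau+2t_3)$. By \eqref{Tform},
\[
t_1\leq C(xy)^{-a}\left(1+\frac1x\right)^{a-1},\qquad t_3\leq|T_3|\leq Cy^{-2a}.
\]
Combining these bounds with \eqref{Hlower}, we get
\[
\tau\left(\tau+Cy^{-2a}\right)\geq c\,y^{-2a-2}(1+x)^{2-2a}\geq c\,y^{-4a}.
\]
Hence $|T_1+T_2+T_3|\geq\tau\geq c\,y^{-2a}\geq c\,|\xi|^{-2a}$, and Lemma~\ref{LEM formula} completes the proof.

\subsection{Proof of Lemma~\ref{LEM heron}}

Set $P=\Delta^{2a-1}H$. By \eqref{Tform}, $P$ is a rational function of $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ whose denominator is a product of powers of the differences $\lambda_j-\lambda_k$. It is symmetric, and it is unchanged when a constant is added to all the $\lambda_j$. It is also even, since replacing $\lambda$ by $-\lambda$ replaces $T_j$ by $\pm\overline{T_j}$.

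We first let two of the points merge. Take $\lambda=(-x,0,y)$, with $y>0$ fixed and $x\to0$. Then
\[
T_1+T_2\to U:=\Res_{z=0}\frac{e^{iz}}{z^{2a}(z-y)^a},\qquad T_3\to T:=\Res_{z=y}\frac{e^{iz}}{z^{2a}(z-y)^a}.
\]
Rescaling $z$ by $x$ shows that
\[
x^{2a-1}T_2\to(-y)^{-a}\Res_{z=0}\frac1{z^a(z+1)^a}=-b\,y^{-a},\qquad b=\binom{2a-2}{a-1},
\]
and therefore $x^{2a-1}T_1\to b\,y^{-a}$. Now write
\[
H=\left(\re\left[(T_1+T_2)\overline{(T_1-T_2)}\right]\right)^2-2|T_3|^2\left(|T_1|^2+|T_2|^2\right)+|T_3|^4.
\]
Since $\Delta=x^2y^2(x+y)^2$, we conclude that
\begin{equation}\label{merge}
P\to4b^2\,y^{6a-4}\left[(\re U)^2-|T|^2\right].
\end{equation}

The limit is finite, so $\lambda_1-\lambda_2$ does not divide the reduced denominator of $P$. By symmetry, $P$ is a polynomial. On the plane $\sum\lambda_j=0$, an even symmetric polynomial is a polynomial in $Q$ and $(\lambda_1\lambda_2\lambda_3)^2$. By \eqref{disc}, $P$ is therefore a polynomial in $Q$ and $\Delta$. Under the dilation $\lambda\mapsto R\lambda$ with $R\to\infty$, formula \eqref{Tform} gives $H=O(R^{-8a})$. The degree of $P$ in $\lambda$ is thus at most $6(2a-1)-8a=4a-6$. It follows that
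\[
P=P_0(Q)+\beta\Delta,
\]
where $P_0$ is a polynomial and $\beta$ is a constant, with $\beta=0$ if $a=2$. The limit in \eqref{merge} equals $P_0(y^2)$.

\vspace{.05in}

$\bullet$ Let $a=2$. Then $b=2$, and
\[
\re U=y^{-5}(4-y^2),\qquad T=e^{iy}y^{-5}(iy-4).
\]
Hence $P_0(y^2)=16y^{-2}\left[(4-y^2)^2-16-y^2\right]=16(y^2-9)$.

\vspace{.05in}

$\bullet$ Let $a=3$. Then $b=6$, and
\[
\re U=-y^{-8}\left(21-5y^2+\tfrac18y^4\right),\qquad T=e^{iy}y^{-8}\left(21-6iy-\tfrac12y^2\right).
\]
Hence
\[
P_0(y^2)=144\left(\tfrac1{64}y^6-\tfrac54y^4+30y^2-225\right)=\tfrac94\left(y^6-80y^4+1920y^2-14400\right).
\]
To find $\beta$, take $\lambda=(-x,0,x)$ with $x\to\infty$, so that $Q=3x^2$ and $\Delta=4x^6$. By \eqref{Tform}, $|T_2|\sim\frac12x^{-6}$ and $|T_1|=|T_3|\sim\frac1{16}x^{-6}$. Thus $H\sim\frac{15}{256}x^{-24}$ and $P\sim60x^6$. We get $60=\frac{243}4+4\beta$, that is, $\beta=-\frac3{16}$.

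\subsection{Part $(i)$ of Theorem~\ref{THM zeros}}

We use \eqref{conj} together with P\'olya's inequality for sine integrals of monotone functions \cite{Pol}. The inequality was applied to symmetric bodies in \cite[Section 4]{BLP}. Hovsepyan and Vogelius \cite{HV} combine it with \eqref{conj} to exclude off-centered circles of zeros for strictly convex planar domains.

For $\xi\neq0$, let $L(s)$ be the length of the chord $\{x\in K:x\cdot\xi=h(\xi)-s\}$. The function $L$ is concave on $[0,w(\xi)]$. On the curve $\Gamma_l=\{w=2\pi l\}$, where $l$ is a positive integer, we have
\begin{equation}\label{halfplane}
|\xi|\,\re\left[e^{-ih(\xi)}\hat\chi_K(\xi)\right]=\int_0^{2\pi l}L(s)\cos s\,ds=-\int_0^{2\pi l}L'(s)\sin s\,ds\leq0.
\end{equation}
The last step follows by pairing $s$ with $s+\pi$ in each period, since $L'$ is nonincreasing.

Suppose that $\hat\chi_K$ has no zero in the closed annulus between $\Gamma_k$ and $\Gamma_{k+1}$. By \eqref{halfplane}, its winding number along $\Gamma_k$ is zero, so it has a continuous argument $\phi$ on the annulus. By \eqref{conj}, $\phi(\xi)+\phi(-\xi)=2\pi j$ for a fixed integer $j$.

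Let $l\in\{k,k+1\}$. Since $\Gamma_l$ is connected, \eqref{halfplane} provides an integer $m_l$ such that
\[
\frac\pi2\leq\phi(\xi)-h(\xi)-2\pi m_l\leq\frac{3\pi}2\qquad\text{on }\Gamma_l.
\]
Adding these inequalities at $\xi$ and $-\xi$ gives $\pi\leq2\pi(j-l-2m_l)\leq3\pi$. So $j-l$ is odd for both $l=k$ and $l=k+1$, which is impossible.

\subsection{Part $(ii)$ of Theorem~\ref{THM zeros}}

Suppose that \eqref{zerofree} holds. As we saw in Section 2, $K$ is then not centrally symmetric. Hence $S_K-S_{-K}$ is a nonzero odd measure. Its negative part is the reflection of $\mu$, so $\mu\neq0$ and
\begin{equation}\label{balance}
2\int\theta\,d\mu(\theta)=\int\theta\,d(S_K-S_{-K})(\theta)=0.
\end{equation}
For $\theta_1,\theta_2\in\supp\mu$, Lemmas~\ref{LEM phase} and~\ref{LEM rays} give
\[
h(\theta_1)+h(\theta_2)=\Psi(\theta_1)-\Psi(-\theta_2)\leq h(\theta_1+\theta_2).
\]
A point of $K$ that maximizes $x\cdot(\theta_1+\theta_2)$ therefore maximizes both $x\cdot\theta_1$ and $x\cdot\theta_2$.

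If $K$ is smooth, this forces $\theta_1=\theta_2$. Then $\mu$ is a point mass, contrary to \eqref{balance}. If $K$ is strictly convex, then one point $x_0\in K$ maximizes $x\cdot\theta$ for all $\theta\in\supp\mu$. For an interior point $x_1$ we get $\int(x_0-x_1)\cdot\theta\,d\mu>0$, again contrary to \eqref{balance}.

\subsection{Proof of Lemma~\ref{LEM phase}}

We need a standard consequence of Jensen's formula, which is proved at the end of this subsection.

\begin{lemma}\label{LEM jensen}
Let $g$ be entire, with no zero on $[0,L]$, and suppose that $|g(z)|\leq|g(0)|e^{M+\tau|z|}$ on $\CC$, where $M,\tau\geq0$. Then a continuous argument of $g$ has oscillation at most $C(1+M+\tau L)$ on $[0,L]$, with $C$ absolute.
\end{lemma}

Set $u=\log(|K|/|\hat\chi_K|)\geq0$ on $\RR^d$. Applying Lemma~\ref{LEM jensen} on the line from $\eta$ to $\xi$, we obtain
\begin{equation}\label{crude}
|\Phi(\xi)-\Phi(\eta)|\leq C\left(1+u(\eta)+|\xi-\eta|\right).
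\end{equation}

For $\xi\in\RR^d$ and a unit vector $\theta$, the function $g_\xi(z)=e^{-izh(\theta)}\hat\chi_K(\xi+z\theta)/|K|$ is bounded by $1$ in the lower half-plane. With the Poisson kernel $P_y(s)=y/(\pi(s^2+y^2))$, we therefore have
\begin{equation}\label{poisson}
\log|g_\xi(-iy)|\leq-\int_\RR P_y(s)\,u(\xi+s\theta)\,ds,\qquad y>0.
\end{equation}
Take $\xi=0$ and $y=1$. Since $g_0(-i)\geq e^{-\diam K}$, integration over $\theta$ shows that $u(\xi)(1+|\xi|)^{-d-1}$ is integrable. Hence
\begin{equation}\label{usmall}
\int_{|\xi|\leq R}u\,d\xi=o(R^{d+1}).
\end{equation}

Given $\varepsilon,B>0$, it follows that for large $R$ every point of the ball $|\xi|\leq BR$ is within $\varepsilon R$ of a point where $u\leq\varepsilon R$. By \eqref{crude},
\[
\frac{|\Phi(R\xi)-\Phi(R\eta)|}{R}\leq C|\xi-\eta|+o(1),
\]
uniformly on bounded sets. The Arzel\`a--Ascoli argument gives a locally uniform limit $\Psi$ along a sequence. This limit is odd and Lipschitz.

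To prove \eqref{lip}, let $0\leq\varphi\in C_c^\infty(\RR^d)$ and $\varphi_R(\xi)=\varphi(\xi/R)$. Second differences of $\varphi_R$ with step $s$ are bounded by $C\min(1,s^2/R^2)$, and $\varphi_R\geq0$. So
\[
\int_\RR P_y(s)\,\varphi_R(\xi-s\theta)\,ds\geq\varphi_R(\xi)-\frac{Cy}R\,\chi_{\supp\varphi_R}(\xi).
\]
Also, as $y\to0$, locally uniformly in $\xi$,
\[
\log|g_\xi(-iy)|=-u(\xi)+y\left(\partial_\theta\Phi(\xi)-h(\theta)\right)+O(y^2).
\]
Multiply \eqref{poisson} by $\varphi_R$, integrate in $\xi$, cancel the common term $-\int\varphi_Ru$, divide by $y$ and let $y\to0$. In view of \eqref{usmall}, the result is
\[
\int\varphi_R\left(\partial_\theta\Phi-h(\theta)\right)d\xi\leq\frac CR\int_{\supp\varphi_R}u\,d\xi=o(R^d).
\]
Thus $\partial_\theta\Psi\leq h(\theta)$ in the sense of distributions for every $\theta$, which is \eqref{lip}.

\subsubsection{Proof of Lemma~\ref{LEM jensen}}

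We may assume that $g(0)=1$. The entire function $\frac12\big(g(z)+\overline{g(\bar z)}\big)$ equals $\re g$ on the real line and obeys the same bound as $g$. By Jensen's formula on the circle $|z|=2L$, it has at most $(M+2\tau L)/\log2$ zeros in $[0,L]$. These zeros cut $[0,L]$ into intervals, on each of which the argument of $g$ varies by at most $\pi$.

\subsection{Proof of Lemma~\ref{LEM rays}}

The idea is that at most high frequencies in the directions of $\supp\mu$, the contribution of one side of $\partial K$ dominates that of the opposite side, and so dictates the growth of $\Phi$. We compare the two contributions in mean square, using Gaussian wave packets. For planar bodies, $S_K$ is recovered from the mean square of a one-sided contribution in \cite{GHHL}, by a different method.

Let $n=d-1$, choose orthonormal coordinates, and write
\[
K=\{(y,x_d): y\in D,\ f_-(y)\leq x_d\leq f_+(y)\},\qquad D\subset\RR^n,
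\]
with $f_+$ concave and $f_-$ convex. For $p\in\RR^n$, set $v=v(p)=(p,1)$ and
\[
\rho^\pm_p(y)=\pm h(\pm v)-p\cdot y-f_\pm(y).
\]
Then $0\leq\pm\rho_p^\pm\leq w(v)$ on $D$, and $p\mapsto\rho_p^\pm(y)$ is Lipschitz with constant $\diam D$.

Let $\alpha_\pm$ be the image of Lebesgue measure on $D$ under $-\nabla f_\pm$. Equivalently, $\alpha_\pm$ is the image of $\theta_d\,dS_{\pm K}(\theta)$ on $\{\theta_d>0\}$ under the map $\theta\mapsto(\theta_1,\dots,\theta_n)/\theta_d$. Let $\nu_+$ and $\nu_-$ be the positive and negative parts of $\alpha_+-\alpha_-$. We will show that
\begin{equation}\label{goal}
\lim_{R\to\infty}\int_E\left|\frac{\Phi(Rv(p))}R-h(v(p))\right|d\nu_+(p)=0
\end{equation}
for every compact $E\subset\RR^n$ with $\nu_-(E)=0$. This suffices. Indeed, such sets exhaust $\nu_+$, so \eqref{goal} gives $\Psi(rv)=h(rv)$ for all $r>0$ and $p\in\supp\nu_+$, and the last coordinate direction is arbitrary.

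Fix $E$ and a small $\delta>0$, and put $\sigma=\delta^{-5}$. Below, $C$ depends only on $K$ and $E$, and $t$ is sufficiently large in terms of $K$, $E$ and $\delta$. For $p,\zeta\in\RR^n$ define
\[
A_s^\pm(p,\zeta)=\left(\frac t{2\pi}\right)^{n/2}\int_De^{i\zeta\cdot y-i(t+s)\rho_p^\pm(y)}\,dy.
\]
Integrating first in $x_d$, we find that on the line $\xi(s)=(t+s)v+(\zeta,0)$,
\begin{equation}\label{twoterm}
\left(\frac t{2\pi}\right)^{n/2}i(t+s)\,e^{-i(t+s)h(v)}\,\hat\chi_K(\xi(s))=A_s^+-e^{-i(t+s)w(v)}A_s^-.
\end{equation}
By Plancherel's theorem, $\int|A_0^\pm|^2dp=|D|$ for each $\zeta$.

\subsubsection{Two mean square estimates}

Let $\gamma$ be the centered Gaussian probability measure in $\zeta$ with covariance $\frac{t}{2\sigma^2}I$. We claim that
\begin{equation}\label{slow}
\iint|A_s^\pm-A_0^\pm|^2\,dp\,d\gamma\leq\frac C{\sigma^2}\qquad\text{for }|s|\leq4\sqrt t,
\end{equation}
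and that for every $\psi:\RR^n\to[0,1]$ with Lipschitz constant at most $\sqrt t/\delta$,
\begin{equation}\label{energy}
\left|\iint\psi(p)\,|A_0^\pm|^2\,dp\,d\gamma-\int\psi\,d\alpha_\pm\right|\leq\frac C{\delta\sigma}.
\end{equation}

We omit the sign $\pm$. Let $k(Y)=(\pi\sigma^2)^{-n/4}e^{-|Y|^2/(2\sigma^2)}$, $k_t(y)=t^{n/4}k(\sqrt t\,y)$ and
\[
W_s(x,p)=\left(\frac t{2\pi}\right)^{n/2}\int_Dk_t(y-x)\,e^{-i(t+s)\rho_p(y)}\,dy.
\]
Since $d\gamma=(2\pi)^{-n}|\hat k_t|^2d\zeta$, Plancherel's theorem lets us replace $A_s$, $A_0$ and $d\gamma$ by $W_s$, $W_0$ and $dx$ in both claims. It also gives
\[
\int|W_s(x,p)|^2dp=\left(\frac t{t+s}\right)^n\int_Dk_t(y-x)^2\,dy.
\]
This is bounded, and its integral over $x\notin D$ tends to zero. So it is enough to examine the integrals in $p$ as $t\to\infty$ for almost every fixed $x\in D$, and then integrate in $x$.

We use Alexandrov's theorem in the following form \cite{BCP}. For almost every $x$ in the interior of $D$ there is a symmetric matrix $N$ such that
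\[
f(x+y)=f(x)+\nabla f(x)\cdot y+\tfrac12y\cdot Ny+o(|y|^2),
\]
and the slope of every supporting plane of the graph at $x+y$ is $\nabla f(x)+Ny+o(|y|)$. At such a point, substitute $y=x+Y/\sqrt t$ and $p=-\nabla f(x)+q/\sqrt t$. Dominated convergence and Plancherel's theorem give
\begin{equation}\label{chirp}
t^{-n/4}e^{i(t+s)\rho_p(x)}W_s(x,p)\longrightarrow\omega(q):=(2\pi)^{-n/2}\int k(Y)\,e^{iq\cdot Y+\frac i2Y\cdot NY}\,dY
\end{equation}
in $L^2(dq)$, uniformly for $|s|\leq4\sqrt t$. The function $|\omega|^2$ is the centered Gaussian density with covariance $\frac12(\sigma^2N^2+\sigma^{-2}I)$. It is thus the density of $-NY+Z$, where $Y$ and $Z$ are independent centered Gaussian vectors with covariances $\frac12\sigma^2I$ and $\frac12\sigma^{-2}I$.

Fix $Y$ and $Z$, and let $q=-NY+Z$. Let $-p_t$ be the slope of a supporting plane at $y_t=x+Y/\sqrt t$. Then
\begin{equation}\label{pclose}
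\sqrt t\,(p-p_t)\to Z.
\end{equation}
Moreover $\rho_{p_t}(y_t)=0$, and hence $\rho_{p_t}(x)=p_t\cdot(y_t-x)+f(y_t)-f(x)=O(1/t)$. The Lipschitz bound in $p$ now yields $\limsup\sqrt t\,|\rho_p(x)|\leq C|Z|$. Together with \eqref{chirp}, this gives
\[
\limsup_{t\to\infty}\ \sup_{|s|\leq4\sqrt t}\int|W_s-W_0|^2\,dp\leq C\,\EE|Z|^2\leq C\sigma^{-2},
\]
and \eqref{slow} follows.

Next, \eqref{chirp} and \eqref{pclose} show that, uniformly in $\psi$,
\[
\left|\int\psi\,|W_0|^2\,dp-\EE\,\tilde\psi(x+Y/\sqrt t)\right|\leq\frac{\EE|Z|}\delta+o(1),
\]
where $\tilde\psi=\psi(-\nabla f)$ on $D$ and $\tilde\psi=0$ elsewhere. The integral of $\EE\,\tilde\psi(x+Y/\sqrt t)$ over $x\in D$ is $\int\psi\,d\alpha+o(1)$, again uniformly in $\psi$. This proves \eqref{energy}.

\subsubsection{Good lines}

Call a pair $(p,\zeta)$ with $\dist(p,E)\leq1$ good if
\begin{gather}
|\zeta|\leq\delta\sqrt t,\qquad|A_0^+|\geq1/t,\qquad|A_0^-|\leq(1-\delta)|A_0^+|,\label{good1}\\
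\frac1{\sqrt t}\int_{|s|\leq4\sqrt t}\left(|A_s^+-A_0^+|^2+|A_s^--A_0^-|^2\right)ds\leq\delta^8|A_0^+|^2.\label{good2}
\end{gather}
Let $E_t$ be the closed set of those $p'\in E$ for which no good pair has $|p-p'|<\delta/\sqrt t$. We claim that
\begin{equation}\label{fewbad}
\nu_+(E_t)\leq C\delta.
\end{equation}

We may assume that $E_t$ is nonempty. Put $\psi(p)=\max\{0,\,1-\sqrt t\dist(p,E_t)/\delta\}$. Wherever $\psi>0$, one of the four conditions above fails. We bound the four contributions in turn, using Chebyshev's inequality for the first and \eqref{slow} for the last:
\[
\iint\psi|A_0^+|^2\,dp\,d\gamma\leq\frac C{\delta^2\sigma^2}+\frac C{t^2}+\frac1{(1-\delta)^2}\iint\psi|A_0^-|^2\,dp\,d\gamma+\frac C{\delta^8\sigma^2}.
\]
By \eqref{energy} and the choice of $\sigma$, this implies $\int\psi\,d(\nu_+-\nu_-)\leq C\delta$. Also $\int\psi\,d\nu_-\to0$, because $E$ is compact and $\nu_-(E)=0$. This proves \eqref{fewbad}.

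Now fix a good pair, and let $G(s)$ be the right side of \eqref{twoterm} divided by $A_0^+$. By \eqref{good1} and \eqref{good2},
\[
G(s)=1-\beta e^{-isw(v)}+r(s),\qquad|\beta|\leq1-\delta,\qquad\int_{|s|\leq4\sqrt t}|r|\,ds\leq C\delta^4\sqrt t.
\]
The entire function $r$ has spectrum in $[-w(v),0]$, and $|r|\leq Ct^{n/2+1}$ on $\RR$. Set
\[
J(s_0)=\int_\RR|r(s)|\,(1+|s-s_0|)^{-n-4}\,ds.
\]
The function $r$ is reproduced by convolution with a kernel whose Fourier transform lies in $C_c^\infty$ and equals $1$ near the spectrum of $r$. The Paley--Wiener bounds for this kernel give
\begin{equation}\label{repro}
|r(s_0+z)|\leq CJ(s_0)\,e^{C|z|},\qquad s_0\in\RR,\ z\in\CC.
\end{equation}

For $s_0\in[0,3\sqrt t]$, the part of $J(s_0)$ coming from $|s|>4\sqrt t$ is $O(t^{-1/2})$. So the relatively open set $O=\{s_0\in[0,3\sqrt t]:J(s_0)>\delta^2\}$ has measure at most $C\delta^2\sqrt t$, and each of its components has an endpoint outside $O$. By \eqref{repro}, $\re G\geq\delta/2$ at all real points within distance $1$ of $[0,3\sqrt t]\setminus O$.

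On a component of $O$ of length $\ell\geq1$, Lemma~\ref{LEM jensen} and \eqref{repro} bound the oscillation of $\arg G$ by $C\ell\log(1/\delta)$. There are at most $C\delta^2\sqrt t$ such components. On each interval that remains after they are removed, $\re G>0$ and the oscillation is at most $\pi$. The oscillation of $\arg G$ on $[0,3\sqrt t]$ is therefore at most $C\delta\sqrt t$. By \eqref{twoterm}, this means that
\begin{equation}\label{online}
|\Phi(\xi(s))-\Phi(\xi(0))-s\,h(v)|\leq C\delta\sqrt t,\qquad0\leq s\leq3\sqrt t.
\end{equation}
Furthermore, \eqref{twoterm} and \eqref{good1} give $u(\xi(s_0))\leq C\log t$ for $s_0\in[0,3\sqrt t]\setminus O$.

\subsubsection{Passing from lines to rays}

Let $p'\in E\setminus E_t$ and $v'=v(p')$. Choose a good pair with $|p-p'|<\delta/\sqrt t$. For $0\leq s\leq3\sqrt t$, the points $(t+s)v'$ and $\xi(s)$ both lie within $C\delta\sqrt t$ of one point at which $u\leq C\log t$. Hence \eqref{crude} and \eqref{online} give
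\begin{equation}\label{onray}
|\Phi((t+s)v')-\Phi(tv')-s\,h(v')|\leq C\delta\sqrt t,\qquad0\leq s\leq3\sqrt t.
\end{equation}

Choose $j_0\geq1$ so that all the above holds for $t\geq j_0^2$. Divide $[0,\infty)$ into the blocks $[j^2,(j+1)^2]$. For $p'\in E$, call the $j$th block regular if $j\geq j_0$ and $p'\notin E_{j^2}$. On a regular block we use \eqref{onray} with $t=j^2$.

Consider the blocks that meet $[0,R]$, and among them a maximal run $[t_1,t_2]$ of irregular ones. Either $t_1=0$, or the run follows a regular block. In the second case $t_1v'$ is within $C\sqrt{t_1}$ of a point where $u\leq C\log t_1$. Since $t_2-t_1\geq1+\sqrt{t_1}$, in both cases \eqref{crude} bounds the oscillation of $\Phi$ along this part of the ray by $C(t_2-t_1)$.

Summing over the blocks, we obtain
\[
|\Phi(Rv')-R\,h(v')|\leq C\delta R+Cj_0^2+C\sum_{j_0\leq j\leq\sqrt R}(2j+1)\,\chi_{E_{j^2}}(p').
\]
We divide by $R$, integrate over $E$ with respect to $\nu_+$, and use \eqref{fewbad}. The upper limit of the integral in \eqref{goal} is then at most $C\delta$. Since $\delta$ is arbitrary, \eqref{goal} follows.

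\begin{thebibliography}{99}

\bibitem{BLP} R.~Benguria, M.~Levitin, and L.~Parnovski. Fourier transform, null variety, and Laplacian's eigenvalues. \emph{J. Funct. Anal.}, 257:2088--2123, 2009.

\bibitem{Bia} G.~Bianchi. The covariogram and Fourier--Laplace transform in $\CC^n$. \emph{Proc. Lond. Math. Soc.}, 113:1--23, 2016.

\bibitem{BCP} G.~Bianchi, A.~Colesanti, and C.~Pucci. On the second differentiability of convex surfaces. \emph{Geom. Dedicata}, 60:39--48, 1996.

\bibitem{BST} L.~Brown, B.~M. Schreiber, and B.~A. Taylor. Spectral synthesis and the Pompeiu problem. \emph{Ann. Inst. Fourier}, 23(3):125--154, 1973.

\bibitem{FK} J.~Faraut and A.~Kor\'anyi. \emph{Analysis on Symmetric Cones}. Oxford University Press, 1994.

\bibitem{GHHL} C.~Gui, X.~Hu, Y.~Hu, and Q.~Li. High-frequency stability and nonrigidity for convex planar Schiffer domains. arXiv:2612.03646, 2026.

\bibitem{HV} N.~Hovsepyan and M.~S. Vogelius. Scattering of plane waves and a modified Pompeiu criterion. arXiv preprint, October 2026.

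\bibitem{Kob} T.~Kobayashi. Asymptotic behaviour of the null variety for a convex domain in a non-positively curved space form. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 36:389--478, 1989.

\bibitem{Pol} G.~P\'olya. \"Uber die Nullstellen gewisser ganzer Funktionen. \emph{Math. Z.}, 2:352--383, 1918.

\bibitem{Rud} W.~Rudin. \emph{Functional Analysis}. McGraw-Hill, second edition, 1991.

\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.

\bibitem{Sit} A.~Sitaram. Fourier analysis and determining sets for Radon measures on $\RR^n$. \emph{Illinois J. Math.}, 28:339--347, 1984.

\bibitem{Zas} V.~P. Zastavnyi. Zero set of the Fourier transform of measures and the summation of double Fourier series by methods of Bernshtein--Rogosinski type. \emph{Ukrainian Math. J.}, 36:459--464, 1984.

\end{thebibliography}

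\end{document}
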